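\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\ds}[2]{\big\langle {#1}\big\rangle_{#2}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\degn}{\mathcal{R}_n}

\begin{document}

\title[Divided symmetrization and subwords]{Divided symmetrization, subwords, and quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nadeau and Tewari proved two theorems relating Postnikov's \emph{divided symmetrization} to quasisymmetric functions. The first evaluates it on truncations of a quasisymmetric function, and the second describes it along the Aval--Bergeron--Bergeron decomposition. We give short, self-contained proofs of both. The cancellation of poles that makes a divided symmetrization a polynomial still occurs when one sums only over the permutations containing a given subword. A degree count then gives all the vanishing that is needed, and the rest follows from the binomial theorem and partial fractions.
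\end{abstract}

\maketitle

\section{Introduction}
To express volumes of permutahedra, Postnikov \cite[Section 3]{Pos09} attached to a polynomial $f$ in $x_1,\dots,x_n$ its \emph{divided symmetrization}
\[
\ds{f}{n}\coloneqq\sum_{w\in S_n}\frac{f(x_{w_1},\dots,x_{w_n})}{(x_{w_1}-x_{w_2})(x_{w_2}-x_{w_3})\cdots(x_{w_{n-1}}-x_{w_n})}.
\]
On the space $\degn$ of homogeneous polynomials of degree $n-1$ in $\bQ[x_1,\dots,x_n]$, this operator takes scalar values. Many explicit evaluations were found by Amdeberhan \cite{Amd16}, and a version for trees was developed by Petrov \cite{Pet18}.

While studying the cohomology class of the Peterson variety, Nadeau and Tewari \cite{NT21} found that the operator is closely tied to quasisymmetric functions (see Section~\ref{sec:background} for definitions). For such a function $f$, write $f(x_1,\dots,x_m)$ for its truncation to the first $m$ variables, and $f(1^m)$ for the sum of the coefficients of this truncation. Their first theorem is the following.

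\begin{theorem}[\cite{NT21}]\label{thm:main1}
If $f$ is a homogeneous quasisymmetric function of degree $n-1$, then
\[
\sum_{j\geq 1}f(1^j)\,t^j=\frac{\sum_{m=1}^{n}\ds{f(x_1,\dots,x_m)}{n}\,t^m}{(1-t)^n}.
\]
\end{theorem}

Their second theorem covers all of $\degn$. Let $K_n$ be the intersection of $\degn$ with the ideal generated by the homogeneous quasisymmetric polynomials of positive degree in $x_1,\dots,x_n$. A monomial $x_1^{c_1}\cdots x_n^{c_n}\in\degn$ is \emph{Catalan} if $c_1+\dots+c_k\geq k$ for all $k<n$, and $K_n^\dagger$ denotes the span of the Catalan monomials.

\begin{theorem}[\cite{NT21}]\label{thm:main2}
Let $f=g+h$, where $g\in K_n^\dagger$ and $h\in K_n$. Then
\[
\ds{f}{n}=g(1,\dots,1).
\]
\end{theorem}

By work of Aval, Bergeron and Bergeron \cite{ABB04}, every $f\in\degn$ has exactly one such decomposition. This explains the scope of Theorem~\ref{thm:main2}, but is not needed to prove it.\smallskip

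The original proofs rest on a product rule for divided symmetrization, Postnikov's evaluation of all monomials in terms of descent sets, two inductions that move weight between the parts of a composition, and an alternating binomial identity. Nadeau and Tewari \cite{NTq} later obtained $q$-analogues of both theorems by means of the Hecke algebra and a deformation of Klyachko's algebra. The shortest earlier route that we know is the factorization
\[
\ds{f}{n}=\mathsf T_1(\mathsf T_1+\mathsf T_2)\cdots(\mathsf T_1+\dots+\mathsf T_{n-1})f\qquad(f\in\degn)
\]
of Nadeau, Spink and Tewari \cite[Section 9]{NSTb}, where the $\mathsf T_i$ are their quasisymmetric divided differences \cite{NSTa}. On that route one first establishes the factorization. One then follows the ideal, a basis of quasisymmetric polynomials, and the Catalan monomials through the $n-1$ factors.\smallskip

In this note we work directly with the defining sum. A monomial quasisymmetric polynomial evaluated at $(x_{w_1},\dots,x_{w_n})$ is a sum over the subwords $u$ of $w$. We fix $u$ and sum over $w$ first. The usual proof that $\ds{f}{n}$ is a polynomial then shows that each inner sum is zero (Lemma~\ref{lem:vanishing}), with no induction and no auxiliary operators. This reduces both theorems to the fact that a Catalan monomial has divided symmetrization $1$ (Lemma~\ref{lem:catalan}), which we also prove. We do not treat the $q$-analogues.

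Several ingredients are known. The cancellation of poles in pairs is standard; see \cite[Section 1]{Pet18}. When their numerators are constant, our inner sums are instances of Greene's rational function of a poset, which is known to vanish on disconnected posets \cite{Gre92,BF09}. Lemma~\ref{lem:catalan} is a case of \cite[Proposition 3.5]{Pos09}, and we prove it by the partial fraction argument that Amdeberhan applied to products of linear forms \cite[Lemma 13 and Corollary 14]{Amd16}. Our contribution is the exchange of summations, which leads to Lemma~\ref{lem:vanishing}, and the deduction of both theorems from that lemma.
\medskip

\textbf{Outline of the article:} Notation is fixed in Section~\ref{sec:background}, and the two lemmas are proved in Section~\ref{sec:ds}. Theorems~\ref{thm:main1} and~\ref{thm:main2} are deduced in Sections~\ref{sec:qsym} and~\ref{sec:decomposition} respectively.

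\section{Background}\label{sec:background}

\subsection{Words}
A \emph{word} is a nonempty sequence $u=u_1\cdots u_r$ of distinct letters from $\{1,\dots,n\}$, so that $S_n$ is the set of words of length $n$. We write $w\supseteq u$ if $w\in S_n$ and the letters of $u$ occur in $w$ in the same order, not necessarily consecutively. Set
\[
D_u\coloneqq\prod_{i=1}^{r-1}(x_{u_i}-x_{u_{i+1}}),\qquad w\cdot f\coloneqq f(x_{w_1},\dots,x_{w_n}).
\]
Then $\ds{f}{n}=\sum_{w\in S_n}(w\cdot f)/D_w$. We use this formula also for rational functions $f$, treating any further indeterminates as scalars.

\subsection{Compositions and polynomials}
A \emph{weak composition} with $r$ parts is a sequence $\bc=(c_1,\dots,c_r)$ of nonnegative integers. It is a \emph{composition} if no part is zero. Put $|\bc|\coloneqq c_1+\dots+c_r$ and $\bx^{\bc}\coloneqq x_1^{c_1}\cdots x_r^{c_r}$. With $\bx_m\coloneqq(x_1,\dots,x_m)$, define
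\[
M_{\bc}(\bx_m)\coloneqq\sum_{1\leq i_1<\dots<i_r\leq m}x_{i_1}^{c_1}\cdots x_{i_r}^{c_r}.
\]
The \emph{quasisymmetric polynomials} in $\bx_m$ are the linear combinations of the $M_\alpha(\bx_m)$ with $\alpha$ a composition. Dropping the bound $m$ gives power series $M_\alpha$, whose linear combinations are the \emph{quasisymmetric functions} \cite{Ges84}.

It will be important to allow zero parts in $M_{\bc}$, as is done for instance in \cite{Li17}. The result need not be quasisymmetric: $M_{(2,0)}(\bx_3)=2x_1^2+x_2^2$.

\section{Divided symmetrization}\label{sec:ds}

\subsection{A vanishing property}

\begin{lemma}\label{lem:vanishing}
Let $\bc$ be a weak composition with $r\geq1$ parts, and let $p\in\bQ[\bx_n]$ be homogeneous of degree $d<n-r$. Then $\ds{p\,M_{\bc}(\bx_n)}{n}=0$.
\end{lemma}

\begin{proof}
The polynomial $w\cdot M_{\bc}(\bx_n)$ is the sum of $x_{u_1}^{c_1}\cdots x_{u_r}^{c_r}$ over the words $u$ of length $r$ such that $w\supseteq u$. Hence
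\[
\ds{p\,M_{\bc}(\bx_n)}{n}=\sum_{u=u_1\cdots u_r}x_{u_1}^{c_1}\cdots x_{u_r}^{c_r}\,\Psi_u,
\qquad\text{where}\quad
\Psi_u\coloneqq\sum_{w\supseteq u}\frac{w\cdot p}{D_w}.
\]
The rational function $D_u\Psi_u$ is homogeneous of degree $d+r-n<0$. We show that it is a polynomial, which forces $\Psi_u=0$.

The only possible factors of its denominator are the $x_a-x_b$. Such a factor divides $D_w$ only if $a$ and $b$ are adjacent in $w$, and then just once. Fix $a\neq b$, and consider the $w\supseteq u$ in which they are adjacent. We may assume there is at least one.

If $a$ and $b$ both occur in $u$, then they are adjacent in $u$ as well, so $D_u$ cancels the factor $x_a-x_b$.

Otherwise, let $\tau$ be the transposition of $a$ and $b$. Exchanging two adjacent letters changes the relative order of no other pair, so $w\mapsto\tau w$ groups the permutations under consideration into pairs. Write the term of $w$ in $\Psi_u$ as $R/(x_a-x_b)$, where the denominator of $R$ is prime to $x_a-x_b$. The term of $\tau w$ is its image under $\tau$, so the pair contributes
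\[
\frac{R-\tau\cdot R}{x_a-x_b}.
\]
The numerator vanishes at $x_a=x_b$, and again the factor cancels.
\end{proof}

\subsection{Catalan monomials}

\begin{lemma}[Postnikov]\label{lem:catalan}
Every Catalan monomial $\bx^{\bc}\in\degn$ satisfies $\ds{\bx^{\bc}}{n}=1$.
\end{lemma}

\begin{proof}
The exponents of a Catalan monomial satisfy $c_i+\dots+c_n\leq n-i$ for $1\leq i\leq n$. We claim that for any weak composition $\bc=(c_1,\dots,c_n)$ obeying these inequalities,
\begin{equation}\label{eq:partial}
\Big\langle\frac{\bx^{\bc}}{y-x_1}\Big\rangle_n=\frac{y^{|\bc|}}{(y-x_1)\cdots(y-x_n)}.
\end{equation}
When $|\bc|=n-1$, multiplying by $y$ and letting $y\to\infty$ gives the lemma.

For $n=1$ we have $\bc=(0)$, and the claim is clear. For $n>1$, collect the terms on the left with $w_1=a$. Apply the claim inductively to $(c_2,\dots,c_n)$, in the variables $(x_b)_{b\neq a}$ and with $x_a$ in place of $y$. The left side of \eqref{eq:partial} becomes
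\[
\sum_{a=1}^n\frac{x_a^{c_1}}{y-x_a}\cdot\frac{x_a^{c_2+\dots+c_n}}{\prod_{b\neq a}(x_a-x_b)}.
\]
As $|\bc|<n$, this is the partial fraction expansion in $y$ of the right side.
\end{proof}

\section{Divided symmetrization of truncated quasisymmetric functions}\label{sec:qsym}

Let $\alpha0^k$ denote the composition $\alpha$ followed by $k$ zeros.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
If $n=1$, then $f$ is a constant and both sides equal $ft/(1-t)$. Let $n\geq2$. By linearity we may take $f=M_\alpha$, where $\alpha$ is a composition of $n-1$ with $\ell$ parts, so that $1\leq\ell<n$. We have the polynomial identity
\begin{equation}\label{eq:padding}
\sum_{m=1}^nt^mM_\alpha(\bx_m)=t^nM_\alpha(\bx_n)+\sum_{k=1}^{n-\ell}t^{n-k}(1-t)^{k-1}M_{\alpha0^k}(\bx_n).
\end{equation}
Indeed, only monomials of $M_\alpha(\bx_n)$ occur on either side. One whose last variable is $x_i$ has coefficient $t^i+\dots+t^n$ on the left. It occurs $\binom{n-i}{k}$ times in $M_{\alpha0^k}(\bx_n)$, so by the binomial theorem its coefficient on the right is
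\[
t^n+\sum_{k=1}^{n-i}\binom{n-i}{k}t^{n-k}(1-t)^{k-1}=t^n+\frac{t^i-t^n}{1-t}=t^i+\dots+t^n.
\]

Apply divided symmetrization to \eqref{eq:padding}. By Lemma~\ref{lem:vanishing} with $p=1$, each term on the right whose index has fewer than $n$ parts gives zero. This leaves $k=n-\ell$, for which $M_{\alpha0^k}(\bx_n)$ is the single Catalan monomial $\bx^\alpha$. By Lemma~\ref{lem:catalan},
\[
\sum_{m=1}^n\ds{M_\alpha(\bx_m)}{n}\,t^m=t^\ell(1-t)^{n-\ell-1}=(1-t)^n\sum_{j\geq1}\binom{j}{\ell}t^j.
\]
Since $M_\alpha(1^j)=\binom{j}{\ell}$, the theorem follows.
\end{proof}

\begin{example}
For $n=3$ and $\alpha=(2)$, the right side of \eqref{eq:padding} is
\[
t^3(x_1^2+x_2^2+x_3^2)+t^2(2x_1^2+x_2^2)+t(1-t)\,x_1^2.
\]
Its divided symmetrization is $0+0+t(1-t)$. Thus $\ds{x_1^2}{3}=1$ and $\ds{x_1^2+x_2^2}{3}=-1$.
\end{example}

\begin{remark}
Neither Lemma~\ref{lem:vanishing} nor \eqref{eq:padding} restricts the size of the composition. So for a composition $\alpha$ of \emph{any} size with $\ell$ parts, where $1\leq\ell<n$, the same argument gives
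\[
\ds{M_\alpha(\bx_m)}{n}=(-1)^{m-\ell}\binom{n-1-\ell}{m-\ell}\ds{\bx^\alpha}{n}\qquad(\ell\leq m\leq n).
\]
The case $|\alpha|=n-1$ is the evaluation from which Theorem~\ref{thm:main1} is derived in \cite{NT21}.
\end{remark}

\section{Divided symmetrization and the quasisymmetric ideal}\label{sec:decomposition}

The second theorem uses Lemma~\ref{lem:vanishing} with a general multiplier $p$.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The space $K_n$ is spanned by the products $p\,M_\alpha(\bx_n)$, where $\alpha$ is a composition with $\ell\geq1$ parts and $p$ is a monomial of degree $n-1-|\alpha|$. Since $|\alpha|\geq\ell$, this degree is less than $n-\ell$. Hence $\ds{h}{n}=0$ by Lemma~\ref{lem:vanishing}. By Lemma~\ref{lem:catalan}, $\ds{g}{n}$ is the sum of the coefficients of $g$, which is $g(1,\dots,1)$.
\end{proof}

\end{document}
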